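\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lm}{Lemma}
\newtheorem{theor}{Theorem}
\newtheorem{co}{Corollary}
\newtheorem{prob}{Problem}

\def\Proof{{\sl Proof.}\ }
\def\gr{\mathrm{gr}\,}
\def\hdeg{\mathrm{hdeg}\,}
\def\ord{\mathrm{ord}\,}

\title{Poisson dependence and subfields of free Poisson fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is shown that finitely many elements of a free Poisson algebra or a free Poisson field are Poisson dependent if and only if their universal derivatives are left dependent. For two or more elements this holds in every characteristic, and it makes freeness algorithmically recognizable. Over an algebraically closed field of characteristic $0$ we prove that every three generated Poisson subfield of a free Poisson field is free. The number three is best possible: we construct a four generated subfield which is not free even up to algebraic extensions. It is also shown that the subalgebra membership problem for free Poisson algebras and the left ideal membership problem for their enveloping algebras are undecidable.
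\end{abstract}

\noindent {\bf Mathematics Subject Classification (2020):} Primary 17B63, 17B01; Secondary 12H05, 17B35, 14E08.

\noindent {\bf Key words:} Poisson algebras, free Poisson fields, universal derivations, left dependence, L\"uroth theorem.

\section{Introduction}

Subalgebras of free Lie algebras are free \cite{Shir}, and the dependence of elements of a free Lie algebra is detected by their Fox derivatives (see \cite[Section 4]{MLU} for references). For free Poisson algebras, analogues of these facts are known for two elements in characteristic $0$. L.~Makar-Limanov and I.~Shestakov \cite{MLSh} proved that two Poisson dependent elements are algebraically dependent. U.~Umirbaev \cite[Theorem 5]{Um} proved that $f$ and $g$ are Poisson dependent if and only if their universal derivatives $h_f$ and $h_g$ are left dependent over the universal enveloping algebra, and if and only if $f,g\in k[a]$ for some $a$. This theorem was carried over to free Poisson fields in \cite{MLU}. For a larger number of elements, Poisson dependence implies left dependence \cite{Um,MLU}. The converse and the algorithmic recognition of freeness are Problems 8 and 7 of \cite{Um}. The corresponding questions for differential polynomial algebras were answered in \cite{DU}.

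We determine how far the two element theorem extends. Its first half, the criterion in terms of universal derivatives, is true for any number of elements. It holds in every Poisson field of characteristic $0$ and, for at least two elements, in free Poisson algebras and fields of any characteristic (Theorem \ref{t1}). It leads to an algorithm for recognizing freeness (Theorem \ref{t2}). This solves both problems.

The second half says that a dependent pair can be replaced by a single element. Its natural generalization is an analogue of the Nielsen--Schreier theorem: finitely generated Poisson subfields of a free Poisson field should be free, at least up to an algebraic extension. We prove that in characteristic $0$ every subfield with at most three generators is a finite extension of a free one, and is itself free if the ground field is algebraically closed (Theorem \ref{t3}). For four generators the statement is false, even up to algebraic extensions (Theorem \ref{t4}). The counterexample comes from a subfield of a field of differential rational functions which is not flat in the sense of control theory.

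The paper has the following structure. Section 2 contains the dependence criterion. In Section 3 we define the rank of a Poisson subfield and show how to compute it. Subfields of rank two are described in Section 4, and nonfree subfields of every rank $r\geq 3$ are constructed in Section 5. In Section 6 we answer Problems 5 and 6 of \cite{Um}, on membership, in the negative. Section 7 contains comments and two questions.

The ground field $k$ is arbitrary, except in Sections 4 and 5, where it has characteristic $0$. Whenever algorithms are discussed, $k$ is constructive.

\section{Universal derivations and Poisson dependence}

In each free Lie algebra over $k$ we fix a linear basis consisting of Lie monomials and containing the generators. Its elements are called {\em basic words}. The free Poisson algebra $P=k\{x_1,\ldots,x_n\}$ is the polynomial algebra on the basic words in $x_1,\ldots,x_n$. Its field of fractions $Q=P(x_1,\ldots,x_n)$ is the {\em free Poisson field}. Elements $f_1,\ldots,f_m$ of a Poisson algebra are {\em Poisson dependent} if they satisfy a nonzero Poisson polynomial. This means that the values $w(f)=w(f_1,\ldots,f_m)$ of the basic words are algebraically dependent over $k$.

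Let $K$ be a Poisson field over $k$. Its universal enveloping algebra $K^e$ is generated by $K$ and by symbols $h_f$, linear in $f\in K$, subject to
\[
h_{fg}=fh_g+gh_f,\qquad [h_f,h_g]=h_{\{f,g\}},\qquad [h_f,g]=\{f,g\}.
\]
It acts on $K$, with $h_f$ acting as $\{f,\cdot\}$. Let $L_K$ be the space of K\"ahler differentials of $K$ over $k$. The relations above say that $K^e$ is the enveloping algebra of the Lie--Rinehart algebra $(K,L_K)$ \cite{Hue}. We use Rinehart's Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 3.1]{Rin} in the following form.

\medskip
\noindent (PBW) {\em If $K^e$ is filtered by the number of factors $h_f$, then $df\mapsto h_f$ induces an isomorphism of the symmetric algebra of the $K$-space $L_K$ onto the associated graded algebra.}
\medskip

Accordingly, we identify $df$ with $h_f$ and $L_K$ with $\sum_f Kh_f\subset K^e$. Each $\omega\in L_K$ acts on $K$ as a derivation $a\mapsto\omega(a)$. The space $L_K$ is closed under commutators, and
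\begin{equation}\label{f1}
[a\omega,b\theta]=ab[\omega,\theta]+a\,\omega(b)\,\theta-b\,\theta(a)\,\omega
\end{equation}
for $a,b\in K$ and $\omega,\theta\in L_K$. Note also that $h_{w(f)}=w(h_{f_1},\ldots,h_{f_m})$ for every Lie word $w$.

\begin{lm}\label{l1}
Elements $\omega_1,\ldots,\omega_m\in L_K$ are left independent over $K^e$ if and only if the values $w(\omega)$ of all basic words in $m$ letters are linearly independent over $K$.
\end{lm}
\Proof Let $A$ be the free associative algebra over $k$ on $z_1,\ldots,z_m$. It is the enveloping algebra of the free Lie algebra on the same letters.

Suppose that the $\omega_i$ are left independent. A left $K$-linear relation between associative monomials in the $\omega_i$ has the form $c+\sum u_i\omega_i=0$, where $c\in K$ and the $u_i$ are combinations of shorter monomials. Applying it to $1\in K$ we get $c=0$, and then all $u_i=0$. By induction on length, the monomials are linearly independent over $K$. The basic words are linearly independent in $A$, so the $w(\omega)$ are linearly independent over $K$.

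Conversely, suppose that the $w(\omega)$ are linearly independent. Complete them to a basis of $L_K$ by a set $\Gamma$. By (PBW), every element of $K^e$ is uniquely a sum $\sum\gamma\, c_{\gamma,\mu}\,\mu$, where $c_{\gamma,\mu}\in K$, $\gamma$ runs over the ordered monomials in $\Gamma$, and $\mu$ runs over the ordered monomials in the $w(\omega)$. The ordered monomials in basic words form a basis of $A$. Passing to the basis of associative monomials $a$, we see that every element of $K^e$ is uniquely a sum $\sum\gamma\, c_{\gamma,a}\,a(\omega)$. If $u_i=\sum\gamma\, c^{i}_{\gamma,a}\,a(\omega)$, then
\[
\sum_i u_i\omega_i=\sum_{i,\gamma,a}\gamma\, c^{i}_{\gamma,a}\,(az_i)(\omega).
\]
The monomials $az_i$ are distinct. Consequently, this sum is zero only if all $u_i=0$. $\Box$

\begin{theor}\label{t1}
Let $K$ be a Poisson field which is separable over $k$, for example a free Poisson field, and let $f_1,\ldots,f_m\in K$. Suppose that $k$ has characteristic $0$ or that $m\geq2$. Then the following conditions are equivalent:

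(i) $f_1,\ldots,f_m$ are Poisson dependent;

(ii) $h_{f_1},\ldots,h_{f_m}$ are left dependent over $K^e$;

(iii) the elements $h_{w(f)}$, where $w$ runs over the basic words, are linearly dependent over $K$.
\end{theor}
\Proof Conditions (ii) and (iii) are equivalent by Lemma \ref{l1}. In a separable extension, elements with linearly independent differentials are algebraically independent, and in characteristic $0$ the converse is true as well \cite[\S26]{Mat}. It remains to deduce (i) from (iii) when $m\geq2$.

Suppose that the $f_i$ generate a free Poisson field $F$ as its free generators, and that $\sum_j c_jh_{w_j(f)}=0$ is a nontrivial relation. Then
\[
\sum_j c_j\{w_j(f),g\}=0\quad\mbox{for all } g\in F.
\]
This is a homogeneous linear system for the $c_j$ with coefficients in $F$, so it has a nonzero solution with all $c_j\in F$. Take $g=w(f)$, where the basic word $w$ is longer than all $w_j$ and all basic words occurring in these $c_j$. Commuting elements of a free Lie algebra are proportional. Hence the $[w_j,w]$ are linearly independent over $k$. They are linear forms in variables which do not occur in the $c_j$, so all $c_j=0$. This is a contradiction. $\Box$

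The case $m=1$, $f_1=x_1^p$ in characteristic $p$ is a true exception.

Let $\mathfrak g$ be the free Lie algebra on $x_1,\ldots,x_n$. The $h_e$, where $e$ runs over its basic words, form a basis of the differentials of both $P$ and $Q$. Rinehart's theorem therefore gives
\[
P^e=P\otimes_k U(\mathfrak g)\subset Q\otimes_k U(\mathfrak g)=Q^e,
\]
as was shown directly in \cite{Um,MLU} in characteristic $0$. Denominators in a left dependence over $Q^e$ can be cleared by multiplying on the left by an element of $P$. We obtain the answer to \cite[Problem 8]{Um}.

\begin{co}\label{c1}
Suppose that $k$ has characteristic $0$ or that $m\geq2$. Elements $f_1,\ldots,f_m$ of the free Poisson algebra $P$ are Poisson dependent if and only if $h_{f_1},\ldots,h_{f_m}$ are left dependent over $P^e$.
\end{co}

\section{The rank of a Poisson subfield}

Put $L=L_Q$. Let $Q_N$ be the subfield of $Q$ generated by the basic words $e$ of length at most $N$, and let $L_N$ be the $Q$-span of the corresponding $h_e$. For $0\neq\omega\in L$ let $\hdeg\omega$ be the least $N$ with $\omega\in L_N$, and let $\overline\omega\in L_N/L_{N-1}$ be the {\em leading form} of $\omega$. By (\ref{f1}), the graded space $\gr L$ is the free Lie algebra $Q\otimes_k\mathfrak g$ over the field $Q$. In characteristic $0$ we have $f\in Q_N$ if and only if $h_f\in L_N$.

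For $\omega_1,\ldots,\omega_r\in L$ denote by $\langle\omega_1,\ldots,\omega_r\rangle$ the $Q$-span of all $w(\omega)$. By (\ref{f1}), it is the least subspace which contains the $\omega_i$ and is closed under commutators. A system of nonzero elements $\omega_i$ is called {\em reduced} if no $\overline\omega_i$ lies in the subalgebra of $\gr L$ generated by the other leading forms. By Shirshov's lemma \cite{Shir}, such homogeneous elements $\overline\omega_i$ are free generators of the subalgebra they generate. Hence $w(\omega)$ has leading form $w(\overline\omega)$ for every basic word $w$, and we have the following property.

\medskip
\noindent (R) {\em For a reduced system, the $w(\omega)$ form a basis of $M=\langle\omega_1,\ldots,\omega_r\rangle$, and $\gr M$ is the free Lie algebra over $Q$ on $\overline\omega_1,\ldots,\overline\omega_r$.}
\medskip

Let $F\subseteq Q$ be the Poisson subfield generated by $f_1,\ldots,f_m$. Put
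\[
M_F=\sum_{f\in F}Qh_f=\langle h_{f_1},\ldots,h_{f_m}\rangle .
\]
The {\em rank} of $F$ is the dimension of $\gr M_F/[\gr M_F,\gr M_F]$ over $Q$. By (R), it equals the size of any reduced system generating $M_F$.

\begin{theor}\label{t2}
Let $F$ be the Poisson subfield of a free Poisson field $Q$ generated by $f_1,\ldots,f_m$, where $k$ has characteristic $0$ or $m\geq2$. Then $M_F$ has a reduced generating system, which can be found effectively. The rank of $F$ is at most $m$, and it equals $m$ if and only if $f_1,\ldots,f_m$ are Poisson independent.
\end{theor}
\Proof Start with $\omega_i=h_{f_i}$ and discard zero elements whenever they occur. If the system is not reduced, then $\overline\omega_i=\sum c_w\,w(\overline\omega)$ for some $i$, where $c_w\in Q$ and the words $w$ do not involve the $i$th letter and have weighted degree $\hdeg\omega_i$. Such an equality is found by solving a finite linear system over $Q$. Replace $\omega_i$ by $\omega_i-\sum c_w\,w(\omega)$. This does not change $M_F$ and lowers the degree of $\omega_i$, so after finitely many steps the system is reduced.

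The subtracted element lies in $\sum_{j\neq i}Q^e\omega_j$. Hence each replacement is an invertible transformation over $Q^e$. If a zero element occurs, then the $h_{f_i}$ are left dependent and the rank is less than $m$. Otherwise the rank is $m$, and the final system is left independent by (R) and Lemma \ref{l1}. Then so are the $h_{f_i}$. Theorem \ref{t1} completes the proof. $\Box$

A single element is Poisson independent if and only if it is not in $k$. Thus we get the answer to \cite[Problem 7]{Um}.

\begin{co}\label{c2}
Over any constructive field, the freeness of a finite set of elements of a free Poisson algebra or a free Poisson field is algorithmically recognizable.
\end{co}

\begin{co}\label{c3}
Over any field, two elements of a free Poisson field either commute or are Poisson independent.
\end{co}
\Proof If $f,g$ are dependent, then the rank is at most $1$ and $\dim M_F\leq1$. We may assume that $h_f=\lambda h_g$. Then $\{f,g\}=\lambda\{g,g\}=0$. $\Box$

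\section{Subfields of rank two}

In this section $k$ has characteristic $0$ and $F\subseteq Q$ is a finitely generated Poisson subfield. In Lemmas \ref{l2}--\ref{l4} the rank of $F$ is two. Let $\omega_1,\omega_2$ be a reduced generating system of $M=M_F$. Put $d_i=\hdeg\omega_i$ and $s=\max(d_1,d_2)$. Since $d_1+d_2>s$, property (R) gives
\[
W=Q\omega_1+Q\omega_2=M\cap L_s.
\]
The $\omega_i$ need not be differentials of elements of $F$. Our first aim is to show that $W$ is nevertheless spanned by such differentials. Since the characteristic is $0$, we have $M=Q\otimes_F L_F$.

\begin{lm}\label{l2}
There is an $F$-subspace $W_0\subseteq L_F$ such that $W=Q\otimes_F W_0$.
\end{lm}
\Proof The ring $Q\otimes_FQ$ has no nonzero nilpotents. Hence its localization $K$ at a minimal prime ideal is a field, and we have two embeddings $\sigma_1,\sigma_2:Q\to K$ which agree on $F$. For $f\in F$ the derivation $\{f,\cdot\}$ preserves $F$. So $\{f,\cdot\}\otimes1+1\otimes\{f,\cdot\}$ is a well defined derivation of $Q\otimes_FQ$, and it extends to a derivation $D_f$ of $K$. We have $D_{fg}=fD_g+gD_f$ and $D_{\{f,g\}}=[D_f,D_g]$, since these hold on $\sigma_1Q$ and on $\sigma_2Q$. Thus $L_F$ acts on $K$ by derivations, and (\ref{f1}) defines a Lie bracket on $\Lambda=K\otimes_FL_F$.

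Both maps $\sigma_i:M\to\Lambda$ preserve brackets. By (R), for each $i$ the basic words in $\sigma_i\omega_1,\sigma_i\omega_2$ form a basis of $\Lambda$ over $K$. Filter $\Lambda$ by the length of words in $\sigma_1\omega_1,\sigma_1\omega_2$. Then $\gr\Lambda$ is a free Lie algebra of rank two over $K$.

We now argue as in the description of the automorphisms of $P(x,y)$ in \cite{MLU}. Choose a basis $\theta_1,\theta_2$ of $K\sigma_2W$ with linearly independent leading forms. Such a pair is reduced, and it generates $\Lambda$. The proof of (R) shows that $\overline\theta_1,\overline\theta_2$ generate $\gr\Lambda$. Hence both have degree $1$, that is, $K\sigma_2W=K\sigma_1W$.

Fix an ordered basis of $L_F$ over $F$, and let $c\in Q$ be an entry of the reduced echelon basis of $W$. By the uniqueness of this basis, $\sigma_1c=\sigma_2c$. So $c\otimes1-1\otimes c$ lies in every minimal prime ideal of $Q\otimes_FQ$ and is zero. Therefore $c\in F$. $\Box$

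\begin{lm}\label{l3}
Put $E=F\cap Q_s$. Then $F$ and $Q_s$ are linearly disjoint over $E$, and $W=\sum_{a\in E}Qh_a$. In particular, $E$ has transcendence degree $2$ over $k$.
\end{lm}
\Proof Let $b_1,\ldots,b_p\in Q_s$ be linearly independent over $F$, and suppose that $b_0=\sum c_ib_i\in Q_s$ with $c_i\in F$. Then
\[
\sum b_ih_{c_i}=h_{b_0}-\sum c_ih_{b_i}\in M\cap L_s=W.
\]
By Lemma \ref{l2}, $\sum b_i\otimes h_{c_i}=0$ in $Q\otimes_F(L_F/W_0)$. Hence $h_{c_i}\in W_0\subset L_s$ and $c_i\in E$ for all $i$. This proves the linear disjointness.

It follows that transcendence bases of $F$ and of $Q_s$ over $E$ are jointly algebraically independent over $E$. Their differentials are then linearly independent modulo $\sum_{a\in E}Qh_a$. Consequently, this space equals $M\cap L_s$. $\Box$

Fix a transcendence basis $a_1,a_2$ of $E$. Then $h_{a_1},h_{a_2}$ is a basis of $W$, and $a_1,a_2$ are Poisson independent by Theorem \ref{t2}. Let $Y$ be the set of values $w(a_1,a_2)$ of the basic words of length at least $2$.

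\begin{lm}\label{l4}
The field $Q$ is a purely transcendental extension of $Q_s(Y)$.
\end{lm}
\Proof The coordinates of $h_{a_j}$ in the basis $\{h_e\}$ lie in $Q_s$. Gaussian elimination over $Q_s$ gives a basis of $W$ with linearly independent leading forms. So we may assume that
\[
\omega_i=c_{i1}h_{a_1}+c_{i2}h_{a_2}=\sum_{\deg e\leq d_i}\omega_{i,e}h_e,\qquad c_{ij},\ \omega_{i,e}\in Q_s .
\]
In particular, $\omega_i(Q_N)\subseteq Q_{N+d_i}$ for $N\geq s$.

To each right-normed word $w=[z_{i_1},[\ldots,[z_{i_p},[z_1,z_2]]\ldots]]$, $p\geq0$, we assign an element $t_w\in Q$ by
\[
t_{[z_1,z_2]}=\det(c_{ij})\{a_1,a_2\}=\sum_{e,e'}\omega_{1,e}\,\omega_{2,e'}[e,e'],\qquad t_{[z_i,w]}=\omega_i(t_w).
\]
Let $N>s$ be the degree of $w$ when $z_i$ has weight $d_i$. Let $\ell_w$ be obtained from $w(\overline\omega_1,\overline\omega_2)$ by replacing each $h_e$ with $e$. It is a linear form over $Q_s$ in the basic words of length $N$. We claim that

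(a) $t_w-\ell_w\in Q_{N-1}$;

(b) $t_w$ is a linear combination of elements of $Y$ with coefficients in $Q_{N-1}$.

\noindent For $w=[z_1,z_2]$ this is clear from the two expressions above. Apply $\omega_i$ to (a). It sends $Q_{N-1}$, and in particular the coefficients of $\ell_w$, into $Q_{N+d_i-1}$. It sends a basic word $e$ of length $N$ to $\sum\omega_{i,e'}[e',e]$. This gives (a) for $[z_i,w]$. It also sends each element of $Y$ into the $Q_s$-span of $Y$, which gives (b).

For $N>s$ the component $(\gr M)_N$ is spanned by the $w(\overline\omega_1,\overline\omega_2)$ with $w$ as above. Choose a set $Z_N$ of basic words $e$ of length $N$ such that the $h_e$ give a basis of $(\gr L)_N/(\gr M)_N$. Every basic word of length $N$ is a $Q_s$-linear combination of $Z_N$ and the $\ell_w$. By (a) and (b), $Q_N\subseteq Q_{N-1}(Y,Z_N)$. Hence $Q=Q_s(Y,Z)$, where $Z=\bigcup_{N>s}Z_N$.

Comparing leading forms, we see that the $h_e$ with $e\in Z$ are linearly independent modulo $M+L_s$. The space $M+L_s$ contains the differentials of all elements of $Q_s(Y)$. So $Z$ is algebraically independent over $Q_s(Y)$. $\Box$

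\begin{theor}\label{t3}
Let $F$ be a finitely generated Poisson subfield of a free Poisson field over a field $k$ of characteristic $0$. Suppose that $F$ is generated by three elements or has rank at most two. Then $F$ is a finite extension of a free Poisson field. If $k$ is algebraically closed, then $F$ is a free Poisson field.
\end{theor}
\Proof A three generated subfield of rank three is free by Theorem \ref{t2}. If the rank is at most $1$, then $\dim M_F\leq1$. So $F$ lies in some $Q_N$ and has transcendence degree at most $1$. By the generalized L\"uroth theorem \cite{Sam}, $F=k$ or $F=k(a)$.

Let the rank be two. The field $G=k(a_1,a_2,Y)$ is a free Poisson field and $M_G=M_F$. Hence $F$ is algebraic over $G$. By Lemma \ref{l4}, $Q_s(Y)$ is algebraically closed in $Q$, so $F\subseteq Q_s(Y)$. Write $f\in F$ as $p/q$ with $p,q\in Q_s[Y]$. Expand $p$ and $q$ in a basis of $Q_s$ over $E$, with coefficients $p_\nu,q_\nu\in E[Y]\subseteq F$. By Lemma \ref{l3}, $fq_\nu=p_\nu$ for all $\nu$. Consequently, $F=E(Y)$.

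The field $E\subseteq Q_s$ is finitely generated, so $F$ is finite over $G$. If $k$ is algebraically closed, then every subfield of transcendence degree $2$ of a field of rational functions is rational, by Castelnuovo's theorem \cite{Zar}. We can then choose $a_1,a_2$ with $E=k(a_1,a_2)$, and $F=G$. $\Box$

\begin{co}\label{c4}
Over an algebraically closed field of characteristic $0$, three elements of a free Poisson field are Poisson dependent if and only if the Poisson subfield they generate can be generated by two elements.
\end{co}

\section{Nonfree subfields}

In this section $k$ has characteristic $0$. For a field $K$ we denote its algebraic closure by $\overline K$. Derivations and Poisson brackets extend uniquely to $\overline K$.

Let $\Phi$ be a field with a derivation $\delta$. We write $a'=\delta a$ and $a^{(l)}=\delta^la$, and $C\langle T\rangle$ denotes the differential field generated by $T$ over $C$. Following \cite{FLMR}, but allowing infinite $T$, we call $\Phi$ {\em flat over} a subfield of constants $C$ if $\Phi$ is algebraic over a subfield $C\langle T\rangle$ in which all $t^{(l)}$, $t\in T$, $l\geq0$, are algebraically independent over $C$.

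In this case, for a fixed $t\in T$, the derivations $\partial_l=\partial/\partial t^{(l)}$ extend to $\Phi$. They commute with each other and satisfy
\begin{equation}\label{f2}
\partial_{l+1}\delta=\delta\partial_{l+1}+\partial_l .
\end{equation}
Let $\ord a$ be the largest $l$ with $\partial_la\neq0$, or $-\infty$ if there is none. By (\ref{f2}), $\ord a'=\ord a+1$ whenever $\ord a\geq0$. An element of order $-\infty$ for every $t$ is algebraic over $C$. Hence the constants of $\Phi$ are exactly its elements algebraic over $C$.

\begin{lm}\label{l5}
Let $R$ be the algebraic closure of a free Poisson field on any set of variables, and let $z\in R$ be transcendental over $k$. Then $R$ with the derivation $\delta=\{z,\cdot\}$ is flat over $k(z)$.
\end{lm}
\Proof The space $L_R$ has the basis $\{h_e\}$. With the filtration of Section 3, $\gr L_R$ is a free Lie algebra over $R$. Let $\zeta$ be the leading form of $h_z\neq0$. The operator $\mathrm{ad}\,\zeta$ acts on $V=\gr L_R/R\zeta$ and raises degrees. It is injective on $V$. Indeed, if $\eta$ is homogeneous and $[\zeta,\eta]\in R\zeta$, then $[\zeta,\eta]=0$ for reasons of degree, and so $\eta\in R\zeta$.

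Choose a set $T$ of basic words such that the $\overline{h_t}$, $t\in T$, give a basis of $V/[\zeta,V]$. Then the $(\mathrm{ad}\,\zeta)^l\overline{h_t}$ give a basis of $V$. They are the leading forms of the $h_{t^{(l)}}$. Therefore $h_z$ and the $h_{t^{(l)}}$ form a basis of $L_R$, and $z$ and the $t^{(l)}$ form a transcendence basis of $R$ over $k$. $\Box$

We now construct the example. Let $u,v$ be differential indeterminates over $k$, and let $\xi_j$ be the column $(u^{(j)},v^{(j)})^{T}$. Adjoin to $k\langle u,v\rangle$ two algebraically independent elements $q_4,q_5$, and put
\begin{equation}\label{f3}
q_j'=\det(\xi_j,\xi_{j+1}),\qquad j=4,5.
\end{equation}
Denote this differential field by $B$. Every matrix $\theta\in\mathfrak{sl}_2(k)$ defines a derivation $D_\theta$ of $B$ by $D_\theta\xi_j=\theta\xi_j$ and $D_\theta q_4=D_\theta q_5=0$. It commutes with $\delta$, since $\theta$ has trace zero.

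\begin{lm}\label{l6}
There is $y\in B$ such that $B=k\langle v,y\rangle$ and $v,y$ are differentially independent.
\end{lm}
\Proof Integration by parts shows that $\det(\xi_j,\xi_{j+1})=2(-1)^juv^{(2j+1)}+p_j'$ for some differential polynomial $p_j$ in $u,v$. The elements $s_j=(-1)^j(q_j-p_j)/2$ satisfy $s_4'=uv^{(9)}$ and $s_5'=uv^{(11)}$. Put $\lambda=v^{(11)}/v^{(9)}$ and $y=s_5-\lambda s_4$. Then $y'=-\lambda's_4$. Hence $k\langle v,y\rangle$ contains $s_4$, $s_5$ and $u$, and therefore $q_4$ and $q_5$. The elements $v,y$ are differentially independent because $B$ has differential transcendence degree $2$. $\Box$

Put
\[
f=\det(\xi_0,\xi_1),\qquad g=\det(\xi_1,\xi_2),\qquad q=q_4+fq_5,\qquad B_0=k\langle f,g,q\rangle .
\]
All $D_\theta$ vanish on $B_0$. We have
\begin{equation}\label{f4}
\xi_2=\alpha\xi_1+\beta\xi_0,\qquad \alpha=f'/f,\quad\beta=-g/f .
\end{equation}
So every $\xi_j$ is a combination of $\xi_0,\xi_1$ over $k\langle f,g\rangle$, and $q_4',q_5'\in k\langle f,g\rangle$. From $q'=q_4'+fq_5'+f'q_5$ we get $q_4,q_5\in B_0$. It also follows that $q$ is differentially algebraic over $k\langle f,g\rangle$.

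The next lemma is the main step. The idea of differentiating twice with respect to the highest derivatives goes back to Hilbert \cite{Hil} and underlies the ruled manifold criterion of Rouchon \cite{Rou}. Here it is applied to the two highest derivatives, and the results for the two equations (\ref{f3}) are compared.

\begin{lm}\label{l7}
Let $\Phi$ be a differential subfield of some differential extension of $B$. Suppose that $B_0\subseteq\Phi$ and that $\Phi$ is flat over a field of constants. Then there is a nonzero vector $b\in\Phi\xi_0+\Phi\xi_1$ such that $\det(b,b')=0$.
\end{lm}
\Proof Since $\alpha'\neq0$, we can choose $t\in T$ so that $\mu=\max(\ord\alpha,\ord\beta)\geq0$. The equality $f'=\alpha f$ shows that $\ord f<\mu$.

The space $V=\Phi\xi_0\oplus\Phi\xi_1$ is closed under $\delta$ by (\ref{f4}), and $\det$ takes values in $\Phi$ on it. For $l\geq\mu$ let $\partial_l$ act on $V$ by differentiating the two coefficients. These operators commute. They satisfy the Leibniz rule with respect to $\det$, because $\partial_lf=0$. They also satisfy (\ref{f2}) on $V$ for $l\geq\mu$, because
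\[
(c\xi_0+d\xi_1)'=(c'+\beta d)\xi_0+(d'+c+\alpha d)\xi_1
\]
and $\partial_{l+1}\alpha=\partial_{l+1}\beta=0$.

Put $b=\partial_\mu\xi_2=(\partial_\mu\alpha)\xi_1+(\partial_\mu\beta)\xi_0$. Then $b\neq0$ and $\partial_lb=0$ for $l>\mu$. For $j\geq2$ write $N=N(j)=\mu+j-2$. Induction on $j$ using (\ref{f2}) gives $\partial_N\xi_j=b$ and $\partial_l\xi_j=0$ for $l>N$. For $j\geq3$ put $c_j=\partial_{N-1}\xi_j$. Again by (\ref{f2}),
\begin{equation}\label{f5}
c_{j+1}=\partial_N\xi_{j+1}=c_j+b'.
\end{equation}

Now let $j=4$ or $5$. Then $N-1>\mu$, so $\partial_N$ and $\partial_{N-1}$ annihilate $b$, and $\partial_Nc_j=\partial_{N-1}b=0$. By (\ref{f3}), $\ord q_j'\leq N+1$, and hence $\ord q_j\leq N$. Applying $\partial_{N+1}$ to (\ref{f3}) we get
\begin{equation}\label{f6}
\partial_Nq_j=\det(\xi_j,b).
\end{equation}
Applying $\partial_N$ to (\ref{f3}) we get
\[
(\partial_Nq_j)'+\partial_{N-1}q_j=\det(b,\xi_{j+1})+\det(\xi_j,c_{j+1}).
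\]
Together with (\ref{f5}) and (\ref{f6}) this gives
\begin{equation}\label{f7}
\partial_{N-1}q_j=2\det(b,\xi_{j+1})+\det(\xi_j,c_j).
\end{equation}
Apply $\partial_{N-1}$ to (\ref{f6}) and $\partial_N$ to (\ref{f7}). The left sides coincide, so
\[
\det(c_j,b)=2\det(b,c_{j+1})+\det(b,c_j),
\]
that is, $\det(b,c_j+c_{j+1})=0$. Subtracting the equality for $j=4$ from that for $j=5$, we obtain $0=\det(b,c_6-c_4)=2\det(b,b')$. $\Box$

\begin{theor}\label{t4}
Let $k$ be a field of characteristic $0$ and $r\geq3$. The free Poisson field in $r$ variables contains a Poisson subfield $F$ of rank $r$, generated by $r+1$ elements, such that $\overline F$ is not isomorphic to the algebraic closure of any free Poisson field. The $r+1$ generators are Poisson dependent, but $F$ is not algebraic over any Poisson subfield generated by $r$ elements.
\end{theor}
\Proof Let $Q=P(z,v,y,z_4,\ldots,z_r)$ and $\delta=\{z,\cdot\}$. The elements $v^{(l)},y^{(l)}$ are linearly independent Lie elements, so they are algebraically independent in $Q$. By Lemma \ref{l6} we may identify $B$ with the subfield $k\langle v,y\rangle$ of $Q$. Let $F$ be the Poisson subfield generated by
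\[
z,\ f,\ g,\ q,\ z_4,\ldots,z_r .
\]

Since $Q$ is free, for every $\theta\in\mathfrak{sl}_2(k)$ there is a derivation of the Poisson field $Q$ which annihilates $z,z_4,\ldots,z_r$ and sends $v,y$ to $D_\theta v,D_\theta y$. It commutes with $\delta$, so it extends $D_\theta$. We keep the notation $D_\theta$ for it and for its extension to $\overline Q$. It vanishes on the generators of $F$, and hence on $\overline F$.

Suppose that $\overline F$ is the algebraic closure of a free Poisson field. By Lemma \ref{l5}, $(\overline F,\delta)$ is flat. It contains $B_0$, so Lemma \ref{l7} gives a nonzero $b\in\overline F\xi_0+\overline F\xi_1$ with $\det(b,b')=0$. The ratio of the coordinates of $b$ is then a constant. Thus $b=\rho\gamma$, where $0\neq\rho\in\overline Q$ and $\gamma$ is a nonzero column of constants. By Lemma \ref{l5} applied to $\overline Q$, these constants are algebraic over $k(z)$, so $D_\theta\gamma=0$. On the other hand, $D_\theta b=\theta b$, because $D_\theta$ vanishes on $\overline F$. Consequently,
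\[
\rho\,\theta\gamma=D_\theta(\rho)\,\gamma\qquad\mbox{for all }\theta\in\mathfrak{sl}_2(k).
\]
But $\mathfrak{sl}_2$ has no common eigenvector in its two-dimensional representation. This contradiction proves the statement about $\overline F$.

It remains to find the rank. Let $r=3$. The elements $f,g,q$ are differentially dependent, so $z,f,g,q$ are Poisson dependent. By Theorem \ref{t2} the rank is at most $3$, and by Theorem \ref{t3} and the first part of the proof it is not less than $3$. For $r>3$, a reduced system for this subfield stays reduced when $h_{z_4},\ldots,h_{z_r}$ are added. So the rank is $r$.

Finally, suppose that $F$ is algebraic over a subfield $G$ with $r$ generators. Then $M_G=M_F$, and $G$ is free by Theorem \ref{t2}. This is impossible, since $\overline G=\overline F$. $\Box$

The same argument with $\Phi=\overline{B_0}$ gives a statement on ordinary differential fields.

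\begin{co}\label{c5}
The algebraic closure of the differential subfield $B_0$ of $k\langle v,y\rangle$ is not flat over $k$.
\end{co}

\section{Membership problems}

The left ideal membership problem for $Q^e$ is decidable \cite{MLU}. For $P^e$ the situation is different. The passage from ideals to subalgebras in the next proof is adapted from the treatment of differential polynomial algebras in \cite{Um16}.

\begin{theor}\label{t5}
Let $P=k\{x_1,\ldots,x_n\}$. The left ideal membership problem for $P^e$ is undecidable for all sufficiently large $n$. The subalgebra membership problem for $P$ is undecidable for all $n\geq2$.
\end{theor}
\Proof There is a finitely presented Lie algebra over $k$ with undecidable word problem \cite{Bok}. Hence for large $n$ there are $r_1,\ldots,r_p\in\mathfrak g$ generating a Lie ideal $\mathfrak a$ with undecidable membership problem. Let $I$ be the Poisson ideal of $P$ generated by the $r_j$. Then $P/I$ is the symmetric algebra of $\mathfrak g/\mathfrak a$, so $I\cap\mathfrak g=\mathfrak a$.

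The map $P^e\to P$, $u\mapsto u(1)$, is a homomorphism of left $P^e$-modules. It is the identity on $P$, and its kernel is $\sum P^eh_{x_i}$. The submodules of $P$ are its Poisson ideals. Therefore $l\in\mathfrak g$ belongs to $\sum P^eh_{x_i}+\sum P^er_j$ if and only if $l\in\mathfrak a$. This proves the first statement.

Let $S$ be the subalgebra of $k\{x_1,\ldots,x_n,t\}$ generated by all $x_i$, $\{x_i,t\}$ and $tr_j$. It contains $P$ and $\{P,t\}$. The identity $t\{a,c\}=\{a,tc\}-\{a,t\}c$ shows that the elements $c\in P$ with $tc\in S$ form a Poisson ideal. Hence $tI\subseteq S$.

Conversely, $S$ is graded by the degree in $t$, and its component of degree $1$ is the Poisson $P$-module generated by the $\{x_i,t\}$ and the $tr_j$. The substitution $t\mapsto1$ maps this component into $I$. So for $l\in\mathfrak g$ we have $tl\in S$ if and only if $l\in\mathfrak a$. Finally, a free Lie algebra of rank two contains free subalgebras of every finite rank. Thus $k\{x_1,\ldots,x_n,t\}$ embeds effectively into $k\{x_1,x_2\}$, and the second statement follows. $\Box$

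\section{Comments and Problems}

In the language of control theory, Corollary \ref{c5} exhibits a subsystem of a flat system with two inputs which is not flat. It is given by the two equations (\ref{f3}), written in the unknowns $f,g,q_4,q_5$. The opposite conclusion is asserted, in a differential geometric setting, by F.~Ollivier and B.~Sadik \cite{OS} for differential dimension two; see also V.~Chetverikov \cite{Che}. We make no use of these papers, and what we prove concerns algebraic flat outputs. However, the computation in Lemma \ref{l7} rests only on the rule (\ref{f2}), and we do not see how to reconcile it with that assertion. For this reason it is written out in full.

By Theorem \ref{t2}, the freeness of a given generating set can be recognized. Theorem \ref{t4} raises a different question.

\begin{prob}
Is it algorithmically recognizable whether a finitely generated Poisson subfield of a free Poisson field is algebraic over a free one?
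\end{prob}

Theorems \ref{t1} and \ref{t2} hold in positive characteristic, but the proof of Theorem \ref{t3} uses characteristic $0$ in an essential way.

\begin{prob}
Describe the three generated Poisson subfields of free Poisson fields in positive characteristic.
\end{prob}

\end{document}
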